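\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The fractional Michael--Simon inequality]{Counterexamples to the\\ fractional Michael--Simon inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fractional Michael--Simon inequality, which Cabr\'e, Cozzi and Csat\'o proved on boundaries of convex sets. We show that, in every dimension $n\ge2$, it does not extend to general closed hypersurfaces of $\R^n$, even to those with positive fractional mean curvature. If the order $s$ of the curvature is below $(n-1)/n$, it fails for every choice of the Sobolev exponents. It also fails, for every $s$, when the curvature enters with a power below one. On the other hand, we prove that the basic $L^1$ inequality, and a range of $L^p$ inequalities, hold without convexity under an upper bound on the area ratios. The main step of the construction uses the large fractional curvature of thin shells to prescribe the curvature of any number of nested spheres.
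\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the \textit{Sobolev inequality on hypersurfaces}, in the version where both the gradient and the mean curvature are replaced by nonlocal quantities. We let $n\ge2$ and $m:=n-1$, and we consider a bounded open set $E\subset\R^n$ with smooth, possibly disconnected, boundary $M$. We denote by $\sigma$ the surface measure and by $\nu$ the outer unit normal. Given $s\in(0,1)$, the fractional mean curvature at $x\in M$ is the principal value
$$
H^s_E(x):=\int_{\R^n}\frac{\chi_{\R^n\setminus E}(y)-\chi_E(y)}{|x-y|^{n+s}}\,dy .
$$

In the classical setting, Michael and Simon \cite{MS} and Allard \cite{All} proved that, for $1\le p<m$,
$$
\|u\|^p_{L^{mp/(m-p)}(M)}\le C\int_M\big(|\nabla u|^p+|H|^p|u|^p\big)\,d\sigma ,
$$
where $H$ is the mean curvature. The point is that $C$ does not depend on $M$, which makes the inequality a basic tool for minimal surfaces and geometric flows. The sharp constant for $p=1$ was found by Brendle \cite{Br}.

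To write the nonlocal analogue, take $\tau\in(0,1)$ and $p\ge1$ with $\tau p<m$, and set
$$
p^*:=\frac{mp}{m-\tau p},\qquad q:=\frac{\tau p}{s},\qquad
[u]^p_{\tau,p}:=\int_M\int_M\frac{|u(x)-u(y)|^p}{|x-y|^{m+\tau p}}\,d\sigma(x)\,d\sigma(y).
$$
The \textit{fractional Michael--Simon inequality} is
\begin{equation}\label{FMS}
\|u\|^p_{L^{p^*}(M)}\le C\Big([u]^p_{\tau,p}+\int_M|H^s_E|^q\,|u|^p\,d\sigma\Big),
\end{equation}
with $C$ independent of $E$ and $u$. Cabr\'e, Cozzi and Csat\'o \cite{CCC} proved \eqref{FMS} for all these parameters when $E$ is convex, and left the nonconvex case open. Thompson \cite{Th} later obtained the fractional Sobolev inequality on boundaries with zero fractional mean curvature. As far as we know, the general case has remained open.

For $u\equiv1$, inequality \eqref{FMS} becomes
\begin{equation}\label{AF}
\sigma(M)^{1-\frac{sq}{m}}\le C\int_M|H^s_E|^q\,d\sigma ,
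\end{equation}
which for $q=1$ is a fractional form of Minkowski's inequality. Our main result answers the question in the negative, already at the level of \eqref{AF}.

\begin{thm}\label{main}
Let $n\ge2$, $s\in(0,1)$ and $0<q<m/s$. Assume that
$$ s<\frac{n-1}{n}\qquad\mbox{or}\qquad q<1 .$$
Then there are bounded smooth sets $E_j\subset\R^n$, with $H^s_{E_j}>0$ on $M_j:=\partial E_j$, such that
\begin{equation}\label{ratio}
\lim_{j\to\infty}\ \sigma(M_j)^{\frac{sq}{m}-1}\int_{M_j}|H^s_{E_j}|^q\,d\sigma=0 .
\end{equation}
In particular, \eqref{FMS} is false for all $\tau$, $p$ with $\tau p=sq$.

If $q<1$, the $M_j$ can be chosen to converge to the unit sphere in $C^1$. If $sq<n-2$ and no sign is required of the curvature, they can be chosen diffeomorphic to the sphere.
\end{thm}

The two cases have different causes. For $q<1$, the curvature is concentrated on a small part of the surface. The case $s<(n-1)/n$ includes the most natural exponents, $\tau=s$ and $p=1$, and is a purely nonlocal effect: many sheets lying close together cancel most of each other's curvature.

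The same effect destroys another classical estimate. If $M\subset B_1$, the identity $m\,\sigma(M)=\int_MH\,x\cdot\nu\,d\sigma$ bounds the area in terms of $\int_M|H|^q\,d\sigma$, for any $q\ge1$. In contrast, we have:

\begin{thm}\label{area}
Let $n\ge2$, $s\in(0,1)$ and $q>1/(1-s)$. There are a constant $C$ and smooth sets $E_j\subset B_1$ such that
$$
0<H^s_{E_j}\le C,\qquad \int_{\partial E_j}|H^s_{E_j}|^q\,d\sigma\le C,\qquad \sigma(\partial E_j)\to\infty .
$$
\end{thm}

For $s<(n-1)/n$ this applies to $q=m/s$, that is, to the scale invariant fractional Willmore energy.

Our last result shows that, in a large range of exponents, the accumulation of sheets is the only obstruction to \eqref{FMS}.

\begin{thm}\label{positive}
Let $n\ge2$, $s,\tau\in(0,1)$ and $p\ge1$, with $\tau p<m$. Assume that $\tau>s$, or that $\tau=s$ and $p=1$. Suppose that
\begin{equation}\label{Lambda}
\sigma(M\cap B_\rho(x))\le\Lambda\rho^m\qquad\mbox{for all }x\in\R^n,\ \rho>0 .
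\end{equation}
Then \eqref{FMS} holds for every measurable $u$, with $C$ depending only on $n,s,\tau,p$ and $\Lambda$.
\end{thm}

Convex sets satisfy \eqref{Lambda} with a dimensional constant. For $p=1$, Theorems \ref{main} and \ref{positive} show that \eqref{FMS} holds under \eqref{Lambda} if and only if $\tau\ge s$, and that the dependence on $\Lambda$ cannot be removed when $s<(n-1)/n$. Two questions are not settled here. One is the validity of \eqref{FMS} without \eqref{Lambda} when $s\ge(n-1)/n$ and $q\ge1$. The other is its validity under \eqref{Lambda} when $p>1$ and $\tau\le s\le\tau p$.

The key step towards Theorems \ref{main} and \ref{area} comes from an observation of Cinti, Sinestrari and Valdinoci \cite{CSV}. From a point of a thin strip one sees mostly the complement, so the strip has large positive fractional curvature, however flat it is. In \cite{CSV} this yields a barrier and a neckpinch for the fractional mean curvature flow. We use it in integrated form: opening a shell of width $t$ raises the fractional perimeter by an amount of order $t^{1-s}$, which dominates any volume term. Hence, when we \textit{maximize} a penalized fractional perimeter over $N$ concentric spheres, no two spheres can merge. At the maximum, each sphere has a curvature prescribed in advance. This is Proposition \ref{nested}.

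Related multi-sheeted configurations are known. Cesaroni and Novaga \cite{CN} found self-shrinkers made of any number of concentric spheres, and D\'avila, del Pino and Wei \cite{DPW} balanced the attraction between sheets to construct nonlocal minimal surfaces. What we need in addition is an area bound which is quantitative in the number of sheets. Fractional Willmore energies are studied in \cite{BGSS,DD}. The proof of Theorem \ref{positive} relies, as does \cite{Th}, on the monotonicity formula of Caffarelli, Roquejoffre and Savin \cite{CRS}; see \cite{MSW} for a version with prescribed curvature.

The rest of the paper has four parts:
\begin{itemize}
\item Section 2 collects known facts on the fractional perimeter and its first variation;
\item Section 3 constructs nested spheres with prescribed curvature and estimates their radii and area;
\item Section 4 contains the proofs of Theorems \ref{main} and \ref{area};
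\item Section 5 contains the proof of Theorem \ref{positive}.
\end{itemize}

\section{The fractional perimeter and its first variation}

We recall here the standard facts that we need. Throughout, $c$ and $C$ are positive constants which may change from line to line, and $|A|$ is the Lebesgue measure of $A$. We set
$$
I(A,B):=\int_A\int_B\frac{dx\,dy}{|x-y|^{n+s}},\qquad P_s(E):=I(E,\R^n\setminus E).
$$
Since $2P_s(E)=\iint|\chi_E(x)-\chi_E(y)|\,|x-y|^{-n-s}\,dx\,dy$, we have
\begin{equation}\label{subadd}
P_s(A\triangle B)\le P_s(A)+P_s(B).
\end{equation}
If $D$ is one of the two sets $E$ and $\R^n\setminus E$, and $S\cap D=\varnothing$, then
\begin{equation}\label{flip}
P_s(E\triangle S)=P_s(E)+P_s(S)-2I(S,D).
\end{equation}
For a bounded smooth set, $|E\triangle(E+h)|\le\min\{2|E|,\,|h|\,\sigma(\partial E)\}$. Integrating in $h$ gives
\begin{equation}\label{interp}
P_s(E)\le C\,\sigma(\partial E)^s\,|E|^{1-s}.
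\end{equation}

If $\Psi_\delta$ is the flow of a smooth compactly supported vector field $X$, then
\begin{equation}\label{first}
\frac{d}{d\delta}\Big|_{\delta=0}P_s(\Psi_\delta(E))=\int_MH^s_E\,X\cdot\nu\,d\sigma ,
\end{equation}
see \cite{FFMMM}. The divergence theorem gives the absolutely convergent representation
\begin{equation}\label{bdry}
H^s_E(x)=\frac2s\int_M\frac{(y-x)\cdot\nu(y)}{|x-y|^{n+s}}\,d\sigma(y),
\end{equation}
see e.g. \cite{CFW}. The unit ball has constant curvature $H_0>0$. By comparison, if $E$ has an interior and an exterior tangent ball of radius $\rho$ at $x$, then
\begin{equation}\label{balls}
|H^s_E(x)|\le H_0\,\rho^{-s}.
\end{equation}

Finally, we recall the extension of Caffarelli and Silvestre \cite{CS}; see also \cite[Section 7]{CRS}. For $Z=(x,t)\in\R^{n+1}_+$, let
$$
U(Z):=\int_E\mathcal P(x-z,t)\,dz,\qquad \mathcal P(x,t):=c_{n,s}\,t^s\,(|x|^2+t^2)^{-\frac{n+s}2},
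$$
where $\mathcal P(\cdot,t)$ has unit integral. Then $U$ minimizes $\int_{\R^{n+1}_+}t^{1-s}|\nabla U|^2$ among functions with trace $\chi_E$. The minimum equals $c_*P_s(E)$, with $c_*>0$ depending only on $n$ and $s$.

\section{The nonlocal curvature of nested spheres}

In this section we prescribe the curvature of $N$ concentric spheres. Let $\mathcal R_N$ be the set of all $r=(r_1,\dots,r_N)$ with $r_1\ge\dots\ge r_N\ge0$, and put $r_0:=\infty$, $r_{N+1}:=0$. We define
$$
S_k:=B_{r_k}\setminus B_{r_{k+1}},\qquad E_r:=\bigcup_{k\ \mathrm{odd}}S_k=B_{r_1}\triangle\cdots\triangle B_{r_N},
$$
and we identify $E_r$ with its interior when speaking of its boundary. Given positive numbers $\Theta_1,\dots,\Theta_N$, and $\Theta_0:=0$, we consider
$$
F(r):=P_s(E_r)-\sum_{k=1}^N\Theta_k|S_k|=P_s(E_r)-\sum_{k=1}^N(\Theta_k-\Theta_{k-1})\,|B_{r_k}| .
$$

\begin{prop}\label{nested}
The function $F$ attains its maximum on $\mathcal R_N$. Every maximum point satisfies $r_1>\dots>r_N>0$ and
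\begin{equation}\label{Hk}
H^s_{E_r}=(-1)^{k-1}(\Theta_k-\Theta_{k-1})\qquad\mbox{on }\partial B_{r_k}.
\end{equation}
Moreover, with $C$ depending only on $n$ and $s$,
\begin{equation}\label{Fup}
F(r)\le C\sum_{i=1}^N\Theta_i^{1-1/s}\,r_i^m ,
\end{equation}
\begin{equation}\label{partial}
\sum_{i=1}^k\Theta_i|S_i|\le C\sum_{i=1}^k\Theta_i^{1-1/s}\,r_i^m\qquad\mbox{for }k=1,\dots,N .
\end{equation}
\end{prop}

We first isolate the estimate which keeps the spheres apart. It is an integrated version of the strip estimate of \cite{CSV}.

\begin{lem}\label{shell}
There are $c_0>0$ and $L\ge1$, depending only on $n$ and $s$, with the following property. Let $a\ge0$, $t>0$ and $S:=B_{a+t}\setminus B_a$, and let $P_s(E)<\infty$. If one of the sets $E$ and $\R^n\setminus E$ has distance at least $Lt$ from $S$, then
$$P_s(E\triangle S)\ge P_s(E)+c_0\,t^{-s}|S| .$$
\end{lem}

\begin{proof}
Let $x\in S\setminus\{0\}$. The ball of radius $t$ centered at $x+2tx/|x|$ is disjoint from $S$ and contained in $B_{3t}(x)$. Hence $P_s(S)\ge c\,t^{-s}|S|$. If $D$ has distance at least $Lt$ from $S$, then $I(S,D)\le C(Lt)^{-s}|S|$. The claim follows from \eqref{flip} by taking $L$ large.
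\end{proof}

\begin{proof}[Proof of Proposition \ref{nested}]
By \eqref{interp} and Young's inequality,
\begin{equation}\label{young}
P_s(S_i)\le C\,r_i^{ms}|S_i|^{1-s}\le\tfrac12\Theta_i|S_i|+C\,\Theta_i^{1-1/s}r_i^m .
\end{equation}
Together with \eqref{subadd}, this gives, for every $r\in\mathcal R_N$,
$$F(r)\le-\tfrac12\big(\min_{1\le i\le N}\Theta_i\big)|B_{r_1}|+C\sum_{i=1}^N\Theta_i^{1-1/s}r_i^m .$$
This proves \eqref{Fup} and shows that $F\to-\infty$ as $r_1\to\infty$. Also, $F$ is continuous, because $|P_s(E_r)-P_s(E_{r'})|\le\sum_kP_s(B_{r_k}\triangle B_{r'_k})$ and \eqref{interp} applies to each term. So there is a maximum point $r$.

Suppose that $r_k=r_{k+1}$ for some $k\le N$. Take the smallest such $k$ and write $\rho:=r_k<r_{k-1}$. The region $B_{r_{k-1}}\setminus B_\rho$ lies entirely in $E_r$ or entirely in its complement. We distinguish two cases, with $t>0$ small.

If $\rho>0$, then $k<N$. We replace $r_k$ and $r_{k+1}$ by $\rho+(L+1)t$ and $\rho+Lt$. The new point lies in $\mathcal R_N$, and the new set is $E_r\triangle S$ with $S:=B_{\rho+(L+1)t}\setminus B_{\rho+Lt}$. By Lemma \ref{shell}, the perimeter increases by at least $c\,\rho^mt^{1-s}$, while the volume terms change by $O(t)$.

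If $\rho=0$, we replace $r_k$ by $t$. The new set is $E_r\triangle B_t$. By Lemma \ref{shell}, the perimeter increases by at least $c\,t^{n-s}$, while the volume terms change by $O(t^n)$.

In both cases $F$ increases, which is impossible. Therefore $r_1>\dots>r_N>0$, and all partial derivatives of $F$ vanish at $r$. On $\partial B_{r_k}$ the curvature is constant by symmetry, and $\nu=(-1)^{k-1}x/|x|$. Thus \eqref{Hk} follows from \eqref{first}.

To prove \eqref{partial}, we compare $r$ with $r'_i:=\min\{r_i,r_{k+1}\}$. This removes the shells $S_1,\dots,S_k$ and leaves the others unchanged. By maximality and \eqref{subadd},
$$0\le F(r)-F(r')\le\sum_{i=1}^k\big(P_s(S_i)-\Theta_i|S_i|\big),$$
and \eqref{young} concludes the proof.
\end{proof}

We now choose the weights so that the curvature is positive and decays from one sphere to the next, while the radii decay only slowly.

\begin{cor}\label{graded}
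Let $\gamma>0$ be so small that $\beta:=s(1+\gamma)$ satisfies $n\gamma<\beta<1$. For every $N$ there are radii $r_1>\dots>r_N>0$ such that
$$
r_k\le Ck^{-\gamma},\qquad 0<H^s_{E_r}\le Ck^{\beta-1}\ \mbox{ on }\partial B_{r_k},\qquad \sigma(\partial E_r)\ge c\,N^{1-m\gamma},
$$
where $c$ and $C$ depend only on $n$, $s$ and $\gamma$.
\end{cor}

\begin{proof}
We apply Proposition \ref{nested} with
$$\Theta_{2j-1}:=j^\beta,\qquad\Theta_{2j}:=j^\beta-\tfrac12j^{\beta-1}.$$
By \eqref{Hk}, the curvature equals $1$ on the first sphere, $\frac12j^{\beta-1}$ on sphere number $2j$, and $(j+1)^\beta-j^\beta+\frac12j^{\beta-1}$ on sphere number $2j+1$. This gives the curvature bounds. We also have
$$c\,i^\beta\le\Theta_i\le i^\beta,\qquad\Theta_i^{1-1/s}\le C\,i^{\beta-1-\gamma}.$$

To bound the radii, let $Q:=\max_kk^\gamma r_k$, attained at $k=j$. Fix an integer $K$ with $K^\gamma\ge2$, and use \eqref{partial} with $k:=\min\{Kj,N\}$. Then $r_{k+1}\le r_j/2$, so the left-hand side of \eqref{partial} is at least
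$$c\,j^\beta\big(|B_{r_j}|-|B_{r_{k+1}}|\big)\ge c\,Q^nj^{\beta-n\gamma}.$$
Since $\beta>n\gamma$, the right-hand side is at most
$$C\,Q^m\sum_{i\le Kj}i^{\beta-1-n\gamma}\le C\,Q^mj^{\beta-n\gamma}.$$
Hence $Q\le C$.

To bound the area, we test $F$ with the equally spaced radii $r_k':=(N+1-k)\,t$, where $t:=\rho/N$ and $\rho>0$. The volumes of the shells decrease with $k$, so $|E_{r'}|\ge\frac12|B_\rho|$. Each point of $E_{r'}$ is within distance $2t$ of the center of a ball of radius $t/2$ contained in the complement. Thus $P_s(E_{r'})\ge c\,t^{-s}\rho^n$, and
$$F(r)\ge F(r')\ge c\,N^s\rho^{n-s}-C\,N^\beta\rho^n .$$
Choosing $\rho$ to be a small multiple of $N^{-\gamma}$, we obtain $F(r)\ge c\,N^{\beta-n\gamma}$.

We now insert this in \eqref{Fup} and split the sum at $i=\kappa N$, with $\kappa\in(0,1)$. Using $r_i\le Ci^{-\gamma}$ for $i\le\kappa N$, we get
$$
c\,N^{\beta-n\gamma}\le\sum_{i=1}^Ni^{\beta-1-\gamma}r_i^m\le C(\kappa N)^{\beta-n\gamma}+(\kappa N)^{\beta-1-\gamma}\sum_{i=1}^Nr_i^m .
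$$
For a small $\kappa$, independent of $N$, the first term on the right is absorbed. It follows that $\sum_ir_i^m\ge c\,N^{1-m\gamma}$.
\end{proof}

\section{Counterexamples}

We are now ready to prove Theorems \ref{main} and \ref{area}. Corollary \ref{graded} describes about $N$ spheres of size close to one, whose curvature is about $N^{s-1}$. Inequality \eqref{AF} would require a curvature of order $N^{-s/m}$ at least. These two rates cross at $s=(n-1)/n$.

The case $q<1$ needs a different ingredient. The next lemma says that a fine corrugation of the sphere can redistribute its curvature. We write $x=(x',x_n)$, and we denote by $B'$ the unit ball of $\R^m$.

\begin{lem}\label{corr}
Let $\zeta\in C^\infty_c(B')$, and let $f$ be a smooth $2\pi$-periodic function with mean $H_0$. There are smooth sets $E_\lambda$ whose boundaries converge to $\partial B_1$ in $C^1$ as $\lambda\to\infty$, and such that, uniformly for $x\in\partial E_\lambda$,
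\begin{equation}\label{corrH}
H^s_{E_\lambda}(x)=(1-\zeta(x'))\,H_0+\zeta(x')\,f(\lambda x_1)+o(1).
\end{equation}
\end{lem}

\begin{proof}
Let $g(x'):=\sqrt{1-|x'|^2}$ and $G(a):=\int_0^a(1+t^2)^{-\frac{n+s}2}dt$. The function
$$
b(x'):=2\int_{\R^m}G'\Big(\nabla g(x')\cdot\frac\xi{|\xi|}\Big)\frac{1-\cos\xi_1}{|\xi|^{m+1+s}}\,d\xi
$$
is smooth and positive in $B'$. Denoting by $\hat f_k$ the Fourier coefficients of $f$, we set
$$
\varphi(t):=\sum_{k\ne0}|k|^{-1-s}\hat f_k\,e^{ikt},\qquad w(x'):=\lambda^{-1-s}\,\frac{\zeta(x')}{b(x')}\,\varphi(\lambda x_1),
$$
and $E_\lambda:=\{x'\in B',\ |x_n|<g(x')+w(x')\}$. Note that $\|D^jw\|_\infty\le C\lambda^{j-1-s}$ for $j=0,1,2$ and $\lambda\ge1$, which gives the $C^1$ convergence.

Fix $\delta>0$ smaller than a third of the distance between $\operatorname{supp}\zeta$ and $\partial B'$. If $x'$ has distance at least $\delta$ from $\operatorname{supp}\zeta$, then \eqref{corrH} follows from $|E_\lambda\triangle B_1|\to0$. For the other points we may assume $x_n>0$. For a function $v$, put $p_v(h):=(v(x')-v(x'+h))/|h|$. We integrate first in the vertical variable over the cylinder $\{|y'-x'|<\delta\}$, and we use $|E_\lambda\triangle B_1|\to0$ for the contributions at positive distance from $x$. This gives
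$$
H^s_{E_\lambda}(x)-H_0=\int_{|h|<\delta}\frac{D(h)}{|h|^{m+s}}\,dh+o(1)=\int_{|\xi|<\lambda\delta}\frac{\lambda^sD(\xi/\lambda)}{|\xi|^{m+s}}\,d\xi+o(1),
$$
where
\begin{align*}
D(h)&:=\sum_\pm\big[G(p_{g+w}(\pm h))-G(p_g(\pm h))\big]\\
&\phantom{:}=\sum_\pm p_w(\pm h)\int_0^1G'\big(p_g(\pm h)+t\,p_w(\pm h)\big)\,dt .
\end{align*}
For $h=\xi/\lambda$ we have
$$
\lambda^s|p_w(\pm h)|\le C\min\{1,|\xi|^{-1}\},\qquad
\lambda^s|p_w(h)+p_w(-h)|+|p_g(h)+p_g(-h)|\le C|\xi| .
$$
Since $G'$ is even, bounded and Lipschitz, it follows that $\lambda^s|D(\xi/\lambda)|\le C\min\{|\xi|,|\xi|^{-1}\}$. This bound is integrable against $|\xi|^{-m-s}$. Moreover, for fixed $\xi\neq0$ and with $t:=\lambda x_1$,
$$
\lambda^sD(\xi/\lambda)-\frac{\zeta(x')}{b(x')}\,G'\Big(\nabla g(x')\cdot\frac\xi{|\xi|}\Big)\frac{2\varphi(t)-\varphi(t+\xi_1)-\varphi(t-\xi_1)}{|\xi|}\longrightarrow0
$$
uniformly in $x'$. By the definitions of $b$ and $\varphi$, the integral of the second term against $|\xi|^{-m-s}$ equals $\zeta(x')(f(t)-H_0)$. Dominated convergence gives \eqref{corrH}.
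\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $s<(n-1)/n$, and let $E$ be the set of Corollary \ref{graded}, with $N$ spheres. Since the radii are bounded,
$$
\int_{\partial E}|H^s_E|^q\,d\sigma\le C\sum_{k=1}^Nk^{-(1-\beta)q}\le C\,N^{(1-(1-\beta)q)_+}(1+\log N),
$$
whereas
$$\sigma(\partial E)^{1-\frac{sq}m}\ge c\,N^{(1-m\gamma)(1-\frac{sq}m)} .$$
As $\gamma\to0$, the two exponents of $N$ tend to $(1-(1-s)q)_+$ and $1-sq/m$. The first is strictly smaller than the second, because $sq<m$ and because $s<(n-1)/n$ means $1-s>s/m$. We fix $\gamma$ small and let $N\to\infty$ to obtain \eqref{ratio}.

Assume next that $q<1$, and let $\epsilon>0$. There is a smooth positive $2\pi$-periodic $f$ with mean $H_0$ such that $f^q$ has mean less than $\epsilon$: it suffices to concentrate most of the mass of $f$ on a short interval. We also choose $\zeta\in C_c^\infty(B')$, with $0\le\zeta\le1$, such that $\sigma(\partial B_1\cap\{\zeta(x')\ne1\})<\epsilon$. By Lemma \ref{corr}, $H^s_{E_\lambda}>0$ for large $\lambda$. Since $(a+b)^q\le a^q+b^q$, and $f(\lambda x_1)^q$ converges weakly to its mean,
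$$\limsup_{\lambda\to\infty}\int_{\partial E_\lambda}|H^s_{E_\lambda}|^q\,d\sigma\le\big(H_0^q+\sigma(\partial B_1)\big)\,\epsilon .$$
A diagonal sequence satisfies \eqref{ratio} and converges to the sphere in $C^1$.

It remains to obtain topological spheres when $sq<n-2$. By the previous step we only need to treat the sets $E=E_r$, and necessarily $n\ge3$. Fix one such set; the constants below may depend on it. Choose distinct unit vectors $\xi_1,\dots,\xi_{N-1}$, and let $\Gamma$ be the union of the segments $\{t\xi_k:\ r_{k+1}\le t\le r_k\}$. For small $\eta>0$, we exchange $E$ and its complement in each tube $\{x\in S_k:\ \angle(x,\xi_k)<\eta\}$. We then round off the two edges of each tube by a fixed smooth profile, rescaled by $\eta$. The boundary $M^\eta$ of the resulting set $E^\eta$ is a connected sum of $N$ spheres, hence a sphere.

At each $x\in M^\eta$ there are interior and exterior tangent balls of radius $c\,(\eta+\operatorname{dist}(x,\Gamma))$. The part of $M^\eta$ within distance $C\eta$ of $\Gamma$ has area at most $C\eta^{m-1}$. By \eqref{balls}, it contributes at most $C\eta^{m-1-sq}\to0$ to $\int|H^s_{E^\eta}|^q$. The rest of $M^\eta$ lies in $\partial E$. There $H^s_{E^\eta}\to H^s_E$ pointwise, and $|H^s_{E^\eta}|^q\le C\operatorname{dist}(x,\Gamma)^{-sq}$. This bound is integrable on $\partial E$, since $sq<m$ and $\Gamma$ meets $\partial E$ transversally at finitely many points. So both the area and the curvature integral of $M^\eta$ converge to those of $\partial E$, and a diagonal sequence again satisfies \eqref{ratio}.
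\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
Take $\gamma$ in Corollary \ref{graded} so small that $(1-\beta)q>1$. Then the radii, the curvature and $\int|H^s_{E_r}|^q\,d\sigma\le C\sum_kk^{-(1-\beta)q}$ are bounded independently of $N$. Since $m\gamma<1$, the area tends to infinity. A fixed dilation places all these sets in $B_1$.
\end{proof}

\section{The inequality under an area bound}

In this section we assume \eqref{Lambda}, and constants may depend on $\Lambda$. All integrals over subsets of $M$ are taken with respect to $\sigma$, and we write $H:=H^s_E$. We will often use that, for $a>0$ and $x\in\R^n$, a dyadic decomposition gives
\begin{equation}\label{dyadic}
\int_{M\cap B_\rho(x)}|x-y|^{a-m}\le C\rho^a,\qquad\int_{M\setminus B_\rho(x)}|x-y|^{-a-m}\le C\rho^{-a}.
\end{equation}
Theorem \ref{positive} will follow from an isoperimetric inequality on $M$.

\begin{prop}\label{iso}
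For every measurable $A\subset M$,
$$
\sigma(A)^{1-\frac sm}\le C\Big(\int_A|H|+\int_A\int_{M\setminus A}\frac1{|x-y|^{m+s}}\Big).
$$
\end{prop}

The proof uses two lemmas. The first is a form of the monotonicity formula of \cite{CRS,MSW}, which we derive for completeness. For $0<\epsilon<R$, we put
$$
\eta(\rho):=\big(\min\{\rho^{s-n},\epsilon^{s-n}\}-R^{s-n}\big)_+,\qquad X_\epsilon(x):=\eta(|x|)\,x .
$$

\begin{lem}\label{mono}
If $0\in M$, then
$$
\liminf_{\epsilon\to0}\int_MH\,X_\epsilon\cdot\nu\ge c-C\,\Xi,\qquad\mbox{where }\ \Xi:=\int_M\min\{R^{-m},\,R^s|z|^{-m-s}\}.
$$
\end{lem}

\begin{proof}
Let $U$ be the extension of Section 2, and write $\rho=|Z|$. Suppose for the moment that $\eta$ is any smooth function with bounded support, constant near $0$. Let $\Psi_\delta$ be the flow of $\eta(|Z|)Z$. The weighted energy of $U\circ\Psi_\delta^{-1}$ is at least $c_*P_s(\Psi_\delta(E))$, with equality at $\delta=0$. Both quantities are differentiable in $\delta$, so their derivatives at $0$ agree. By \eqref{first},
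$$
c_*\int_MH\,\eta\,x\cdot\nu=\int_{\R^{n+1}_+}t^{1-s}\Big[\big((n-s)\eta+\rho\eta'\big)|\nabla U|^2-2\rho\eta'\,|\partial_\rho U|^2\Big]dZ .
$$
By approximation, this holds for our Lipschitz function $\eta$ too. Since $\eta'\le0$, we find
$$
c_*\int_MH\,X_\epsilon\cdot\nu\ge(n-s)\big(\Phi(\epsilon)-\Phi(R)\big),\qquad
\Phi(\rho):=\rho^{s-n}\int_{\{|Z|<\rho,\ t>0\}}t^{1-s}|\nabla U|^2 .
$$
The sets $E/\epsilon$ converge to a half-space, and their extensions converge locally in $C^1$ in $\{t>0\}$. By Fatou's lemma, $\liminf_{\epsilon\to0}\Phi(\epsilon)\ge c$.

It remains to show that $\Phi(R)\le C\,\Xi$. We have $\partial_t\mathcal P=-t^{-1}\operatorname{div}_x(x\mathcal P)$, so the divergence theorem gives
$$
|\nabla U(Z)|\le C\,t^{s-1}J(Z),\qquad J(Z):=\int_M|Z-(z,0)|^{-m-s}\,d\sigma(z).
$$
Write $J=J_1+J_2$, where $J_1$ is the contribution of $M\cap B_{2R}$. For $|Z|<R$ we have $J_2\le CR^{-s}\,\Xi$, so $J_2$ contributes at most $C\,\Xi^2$ to $\Phi(R)$. By scaling,
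$$
\int_{\R^{n+1}_+}t^{s-1}|Z-(z,0)|^{-m-s}\,|Z-(z',0)|^{-m-s}\,dZ=C\,|z-z'|^{1-m-s},
$$
the integral being convergent for $z\ne z'$. Hence, by \eqref{dyadic}, $J_1$ contributes at most $CR^{-m}\sigma(M\cap B_{2R})\le C\,\Xi$. Finally, $\Xi\le C$ by \eqref{Lambda} and \eqref{dyadic}, and the lemma follows.
\end{proof}

Proposition \ref{iso} involves the curvature only on $A$, so we must control the integral in Lemma \ref{mono} over $M\setminus A$ by other means. The next lemma does this. It expresses the fact that a piece of $M$ exerts no net force on itself.

\begin{lem}\label{force}
Let $A\subset M$ be measurable, $A':=M\setminus A$, and let $X$ be a Lipschitz vector field. Then
$$
\Big|\int_{A'}H\,X\cdot\nu\Big|\le C\int_{A'}\int_A\frac{|X(x)|}{|x-y|^{m+s}}+C\int_{A'}\int_{A'}\frac{|X(x)-X(y)|}{|x-y|^{m+s}},
$$
where $x$ is the outer variable of integration.
\end{lem}

\begin{proof}
Put $z:=y-x$ and $K:=|z|^{-n-s}\chi_{\{|z|>\delta\}}$. For fixed $a,b\in\R^n$, the field
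$$y\mapsto|z|^{-n-s}\big((z\cdot a)\,b-(z\cdot b)\,a\big)$$
is divergence free and tangent to the spheres centered at $x$. Integrating its divergence over $E\setminus B_\delta(x)$, we obtain
\begin{equation}\label{null}
\int_MK\,(z\cdot a)(b\cdot\nu(y))\,d\sigma(y)=\int_MK\,(z\cdot b)(a\cdot\nu(y))\,d\sigma(y).
\end{equation}
Let $\approx$ denote equality up to errors bounded by the right-hand side of the lemma, uniformly in $\delta$. Since $K|z|\le|z|^{-m-s}$, we have
\begin{align*}
\int_{A'}\!\int_MK\,(z\cdot\nu(y))(X(x)\cdot\nu(x))
&\approx\int_{A'}\!\int_{A'}K\,(z\cdot\nu(y))(X(x)\cdot\nu(x))\\
&=-\int_{A'}\!\int_{A'}K\,(z\cdot\nu(x))(X(y)\cdot\nu(y))\\
&\approx-\int_{A'}\!\int_MK\,(z\cdot\nu(x))(X(x)\cdot\nu(y))\\
&=-\int_{A'}\!\int_MK\,(z\cdot X(x))(\nu(x)\cdot\nu(y))\\
&\approx-\frac12\int_{A'}\!\int_{A'}K\,\big(z\cdot(X(x)-X(y))\big)(\nu(x)\cdot\nu(y))\approx0 .
\end{align*}
In the second and fifth lines we exchanged $x$ and $y$. In the fourth we used \eqref{null} with $a=\nu(x)$ and $b=X(x)$. We conclude by letting $\delta\to0$ and recalling \eqref{bdry}.
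\end{proof}

\begin{proof}[Proof of Proposition \ref{iso}]
We may assume that $\sigma(A)>0$. With $A':=M\setminus A$, define on $M$
$$
k(x):=\int_{A'}\frac{d\sigma(y)}{|x-y|^{m+s}},\qquad
f(x):=\chi_A(x)\,|H(x)|+\chi_{A'}(x)\int_A\frac{d\sigma(y)}{|x-y|^{m+s}} .
$$
Fix $x_0\in A$, and translate so that $x_0=0$. The field $X_\epsilon$ vanishes outside $B_R$ and satisfies $|X_\epsilon|\le|x|^{s-m}$ and $|DX_\epsilon|\le C|x|^{s-m-1}$. We claim that
\begin{equation}\label{Y}
\int_M\frac{|X_\epsilon(x)-X_\epsilon(y)|}{|x-y|^{m+s}}\,d\sigma(y)\le C\,R^s|x|^{-m-s}.
\end{equation}
If $|x|>2R$, only the points $y\in B_R$ contribute, and \eqref{Y} follows from \eqref{dyadic}. If $|x|\le2R$, we use the bound on $DX_\epsilon$ where $|y-x|\le|x|/2$. Elsewhere we use the bound on $X_\epsilon$, treating $|y|\le2|x|$ and $|y|>2|x|$ separately. By \eqref{dyadic}, each part is at most $C|x|^{-m}$, which proves \eqref{Y}.

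Lemma \ref{force} and \eqref{Y} give
$$\int_MH\,X_\epsilon\cdot\nu\le C\int_Mf(x)\,|x|^{s-m}+C\,R^sk(0).$$
Also, $\Xi\le R^{-m}\sigma(A)+R^sk(0)$. By Lemma \ref{mono}, we conclude that for all $x_0\in A$ and $R>0$
$$
1\le C\int_Mf(x)\,|x-x_0|^{s-m}\,d\sigma(x)+C\,R^sk(x_0)+C\,R^{-m}\sigma(A).
$$
We choose $R$ so that the last term equals $1/2$; thus $R=C\sigma(A)^{1/m}$. By \eqref{dyadic},
$$\int_A|x-x_0|^{s-m}\,d\sigma(x_0)\le CR^s+\sigma(A)R^{s-m}\le C\sigma(A)^{s/m}.$$
Integrating over $x_0\in A$, we get $\sigma(A)\le C\sigma(A)^{s/m}\big(\int_Mf+\int_Ak\big)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By replacing $u$ with $|u|$ and truncating, we may assume that $u$ is nonnegative and bounded. We apply Proposition \ref{iso} to the sets $\{u>t\}$ and integrate in $t$. Minkowski's integral inequality gives
\begin{equation}\label{L1}
\|u\|_{L^{m/(m-s)}(M)}\le\int_0^\infty\sigma(\{u>t\})^{1-\frac sm}\,dt\le C\Big([u]_{s,1}+\int_M|H|\,u\Big).
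\end{equation}
This is the case $\tau=s$, $p=1$.

Let now $\tau>s$, so that $q>1$. We follow the standard truncation method, see \cite{BCLS}. We may assume that $[u]_{\tau,p}<\infty$. For $k\in\mathbb Z$, set
$$
A_k:=\{u>2^k\},\qquad a_k:=\sigma(A_k),\qquad w_k:=\min\{(2^{-k}u-1)_+,1\},
$$
and $G_k:=[w_k]^p_{\tau,p}+\int_{A_k}|H|^q$. Since $\sum_k2^k|w_k(x)-w_k(y)|=|u(x)-u(y)|$, we have
\begin{equation}\label{sumG}
\sum_k2^{kp}G_k\le C\Big([u]_{\tau,p}^p+\int_M|H|^qu^p\Big).
\end{equation}

The function $w_k$ takes values in $[0,1]$ and vanishes outside $A_k$. We split the integral defining $[w_k]_{s,1}$ at $|x-y|=\ell$. H\"older's inequality and \eqref{dyadic} give
$$[w_k]_{s,1}\le C\,G_k^{1/p}a_k^{1-1/p}\ell^{\tau-s}+C\,a_k\,\ell^{-s}.$$
Optimizing in $\ell$, we get $[w_k]_{s,1}\le C\,a_k^{1-1/q}G_k^{1/q}$. By H\"older's inequality, the same bound holds for $\int_M|H|w_k$. As $w_k=1$ on $A_{k+1}$, inequality \eqref{L1} applied to $w_k$ yields
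$$a_{k+1}^{1-s/m}\le C\,a_k^{1-1/q}G_k^{1/q}.$$
With $\theta:=1-\tau p/m$ and $\mu:=\theta/(\theta+q-1)\in(0,1)$, this can be written as
$$a_{k+1}^\theta\le C\,G_k^\mu\,(a_k^\theta)^{1-\mu}.$$
The sum $T:=\sum_k2^{kp}a_k^\theta$ is finite, because $u$ is bounded and $M$ is compact. H\"older's inequality gives $T\le C\big(\sum_k2^{kp}G_k\big)^\mu\,T^{1-\mu}$, that is, $T\le C\sum_k2^{kp}G_k$. Finally, $p^*=p/\theta$ with $\theta<1$, so
$$\|u\|_{L^{p^*}(M)}^p\le C\Big(\sum_k\big(2^{kp}a_k^\theta\big)^{1/\theta}\Big)^\theta\le C\,T .$$
Together with \eqref{sumG}, this proves \eqref{FMS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. 44 (1995), 1033--1074.

\bibitem{BGSS} S. Blatt, G. Giacomin, J. Scheuer, A. Schikorra, \emph{A fractional Willmore-type energy -- subcritical observations}, preprint (2023).

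\bibitem{Br} S. Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021), 595--603.

\bibitem{CCC} X. Cabr\'e, M. Cozzi, G. Csat\'o, \emph{A fractional Michael--Simon Sobolev inequality on convex hypersurfaces}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 40 (2023), 185--214.

\bibitem{CFW} X. Cabr\'e, M. M. Fall, T. Weth, \emph{Delaunay hypersurfaces with constant nonlocal mean curvature}, J. Math. Pures Appl. 110 (2018), 32--70.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{CN} A. Cesaroni, M. Novaga, \emph{Symmetric self-shrinkers for the fractional mean curvature flow}, J. Geom. Anal. 30 (2020); arXiv:1812.01847.

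\bibitem{CSV} E. Cinti, C. Sinestrari, E. Valdinoci, \emph{Neckpinch singularities in fractional mean curvature flows}, Proc. Amer. Math. Soc. 146 (2018), 2637--2646.

\bibitem{DPW} J. D\'avila, M. del Pino, J. Wei, \emph{Nonlocal $s$-minimal surfaces and Lawson cones}, J. Differential Geom. 109 (2018), 111--175.

\bibitem{DD} E. D\"ohrer, A. Dohmen, \emph{A Fenchel theorem for the Gauss maps and uniqueness of minimizers of nonlocal curvature energies}, arXiv:2604.02042.

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015), 441--507.

\bibitem{MS} J. H. Michael, L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

\bibitem{MSW} V. Millot, Y. Sire, K. Wang, \emph{Asymptotics for the fractional Allen--Cahn equation and stationary nonlocal minimal surfaces}, Arch. Ration. Mech. Anal. 231 (2019), 1129--1216.

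\bibitem{Th} J. Thompson, \emph{Density estimates and the fractional Sobolev inequality for sets of zero fractional mean curvature}, preprint (2024).

\end{thebibliography}

\end{document}
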